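\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cZ}{\mathcal{Z}}\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}\newcommand{\cS}{\mathcal{S}}
\newcommand{\CP}{\mathbb{CP}}\newcommand{\g}{\mathfrak{g}}
\newcommand{\w}{\omega}\newcommand{\ip}{\mathbin{\lrcorner}}
\newcommand{\nbf}[1]{\bigbreak\noindent\textbf{#1.}}
\newcommand{\nit}[1]{\smallbreak\noindent\textit{#1.}}
\newcommand{\qed}{\hfill$\square$\medbreak}

\begin{document}

\title{\bf Gray--Hervella Classes and Norms\\ on the Iwasawa Manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\nit{Abstract} The four Gray--Hervella components of an invariant almost
Hermitian structure on the Iwasawa manifold are measured by explicit quadratic
polynomials on a triangle. Their zero sets are evident, and this gives a short
proof of the classification due to Abbena, Garbiero and Salamon.

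\nit{AMS classification} 53C15; 53C30, 17B30.

\subsection*{Introduction}

On an almost Hermitian 6--manifold with fundamental form $\w$, the tensor
$\nabla\w$ splits under $U(3)$ into four pieces $W_1,W_2,W_3,W_4$. Gray and
Hervella \cite{GH} sorted such manifolds into sixteen classes according to
which pieces are zero. On the Iwasawa manifold, with its standard metric and
orientation, the compatible invariant almost complex structures form a space
$\cZ\cong\CP^3$, and one may ask where in $\cZ$ each class lies.

Abbena, Garbiero and Salamon located the complex and the symplectic structures
in \cite{AGS1}, picturing $\cZ$ as a tetrahedron, and gave the full answer in
\cite[Theorem~1]{AGS2}. Their proof parametrizes $\cZ$ by $SO(4)\times U(1)$
and turns each condition $W_j=0$ into equations for a rotation matrix and a
point on a circle. There are six complex equations for $W_2$ and eleven real
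ones for $W_3$. These are solved case by case, and the solutions are then
translated back into subsets of the tetrahedron. Later, Ketsetzis and Salamon
\cite{KS} studied the complex structures without the metric constraint, and
Mihaylov \cite{M} interpreted the tetrahedron as a moment polytope.

In this note we replace the systems of equations by four numbers. Let
$[u_0,u_1,u_2,u_3]$ be homogeneous coordinates on $\cZ$, normalized to unit
length, and put
\begin{equation}\label{xyz}
x=|u_0|^2,\qquad y=|u_1|^2+|u_2|^2,\qquad z=|u_3|^2,
\end{equation}
so that $x+y+z=1$. We shall see that the vanishing of $W_1,W_2,W_3,W_4$ is
detected by squared norms which are, respectively, positive multiples of
\[z^2,\qquad 3xy+2z^2,\qquad (x-y)^2+2yz,\qquad xz.\]
No term is negative, so the classification follows at once. Two observations
keep the calculation short. Taking the $(1,0)$--part of a form amounts to
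contracting with $u$, so no adapted frame is needed. Also, the size of $W_3$
is obtained from that of $d\w$ by Pythagoras' theorem, so this component never
has to be written down.

The tools are classical. The coordinates on $\cZ$ are those of
\cite{AGS1,AGS2}, and $u$ is the spinor of the structure (see \cite{ACFH} for
a general spinorial treatment). Recognizing classes by quadratic invariants
goes back to \cite{GH}, and Daurtseva \cite{D} has studied the norm of the
Nijenhuis tensor on the tetrahedron of $SU(2)\times SU(2)$. Our contribution
is the four formulae and the resulting proof. We describe the contraction in
\S1, recall in \S2 how the $W_j$ are detected, and prove the theorem in \S3.

\subsection*{1.~Invariant forms and points of $\CP^3$}

The Iwasawa manifold $M$ is the quotient of the complex Heisenberg group by
its lattice of matrices with Gaussian integer entries. All our tensors are
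invariant, and so live on the real Lie algebra $\g$. Its dual has a basis
$(e^k)$ with
\[de^1=\cdots=de^4=0,\qquad de^5=e^{13}+e^{42},\qquad de^6=e^{14}+e^{23}.\]
The metric is $g=\sum e^k\otimes e^k$, the volume form is
$\upsilon=e^{123456}$, and $(e_k)$ is the dual basis. We extend $g$ complex
bilinearly to forms, with the monomials $e^{jk\cdots}$ orthonormal, and write
$\langle\xi,\eta\rangle=g(\xi,\bar\eta)$. Exterior products of differential
forms are denoted by juxtaposition. The forms
\[\alpha=\frac{e^1+ie^2}{\sqrt2},\qquad\beta=\frac{e^3+ie^4}{\sqrt2},\qquad
\gamma=\frac{e^5+ie^6}{\sqrt2}\]
and their conjugates make up a unitary basis of $\g^*_{\mathbb C}$, and
$d\gamma=\sqrt2\,\alpha\beta$.

Let $V=\mathbb C^4$ have unitary basis $v^0,v^1,v^2,v^3$. We reserve the
symbol $\wedge$ for its exterior algebra, in which the monomials
$v^{jk\cdots}=v^j\wedge v^k\wedge\cdots$ have unit length. Identify
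$\g^*_{\mathbb C}$ isometrically with $\Lambda^2V$ by
\[\alpha=v^{01},\quad\beta=v^{02},\quad\gamma=v^{03},\quad
\bar\alpha=v^{23},\quad\bar\beta=v^{31},\quad\bar\gamma=v^{12}.\]
Let $\cZ$ be the set of positively oriented orthogonal almost complex
structures $J$ on $\g$. We label these equally by their fundamental forms
$\w=g(J\cdot,\cdot)$. The classical isomorphism $\CP^3\cong\cZ$ assigns to
$u=\sum u_jv^j\ne0$ the structure whose space of $(1,0)$--forms is
\[\Lambda^{1,0}=u\wedge V.\]

The classification is stated in terms of the following subsets of $\cZ$: the
vertices $\w_j=[v^j]$, the faces $\cF_j=\{u_j=0\}$, the edge
$\cE_{12}=\{u_0=u_3=0\}$, and a 3--sphere $\cS$. In \cite{AGS2}, $\cS$ is the
orbit of $\varpi=e^{51}+e^{26}+e^{34}$ under the group $U(2)$ that acts on the
span of $\alpha,\beta$ and fixes $\gamma$. In the notation (\ref{xyz}),
\begin{equation}\label{S}
\cS=\{z=0,\ x=y\}.
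\end{equation}
Indeed, $\varpi$ has $(1,0)$--forms $\alpha-i\bar\gamma$, $\beta$,
$\gamma+i\bar\alpha$, so it is the point $[1,0,i,0]$. An element $A\in U(2)$
is induced by $\mathrm{diag}(\lambda,\lambda^{-1}A,\lambda^{-1})\in SU(4)$,
where $\lambda^2=\det A$. The orbit therefore consists of all
$[1,u_1,u_2,0]$ with $|u_1|^2+|u_2|^2=1$.

From now on we fix a unit vector $u$ and the corresponding $J$. Let $\iota$ be
the adjoint of $u\wedge\cdot$ on the exterior algebra of $V$. It is the
antiderivation with $\iota v^j=\bar u_j$, so that
\[\iota v^{jk}=\bar u_jv^k-\bar u_kv^j.\]

\nbf{Lemma 1} (i) Any 1--form $\xi$ has $\xi^{1,0}=u\wedge\iota\xi$, and
$\xi^{1,0}\mapsto\iota\xi$ is an isometry from $\Lambda^{1,0}$ onto
$u^\perp\subset V$.

\noindent(ii) A monomial $v^I$ satisfies $|\iota v^I|^2=\sum_{j\in I}|u_j|^2$.

\noindent(iii) For all $p,q$ in the exterior algebra of $V$, we have
$\iota p\wedge\iota q=\iota(p\wedge\iota q)$.

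\nit{Proof} We have $\iota^2=0$ and $\xi=u\wedge\iota\xi+\iota(u\wedge\xi)$.
The first summand lies in $u\wedge V=\Lambda^{1,0}$. The second is orthogonal
to this space, and so lies in $\Lambda^{0,1}$. Since $\iota\xi\in u^\perp$,
and $u\wedge\cdot$ is isometric on $u^\perp$, we obtain (i). Parts (ii) and
(iii) follow from the Leibniz rule and $\iota^2=0$.\qed

The isometry in (i) extends to exterior and tensor products, and we denote it
by $\simeq$. For instance, $(\xi\eta)^{2,0}\simeq\iota\xi\wedge\iota\eta$.

\subsection*{2.~Measuring the four components}

We first recall the definition of the $W_j$ \cite{GH}. Let $X,Y,Z$ be
invariant vector fields of type $(1,0)$. Covariant derivatives of $\w$ have no
$(1,1)$--part, so $\nabla\w$ is determined by the two tensors
\begin{equation}\label{two}
(\nabla_X\w)(Y,Z),\qquad(\nabla_{\bar X}\w)(Y,Z).
\end{equation}
The totally skew part of the first gives $W_1$, and the rest of it gives
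$W_2$. The trace--free part of the second gives $W_3$, and the rest of it
gives $W_4$.

It is easier to work with $d\w$ and the Nijenhuis tensor. There is an
orthogonal decomposition into real forms
\begin{equation}\label{psi}
d\w=\psi_1+\psi_3+\psi_4,
\end{equation}
where $\psi_1$ has type $(3,0)+(0,3)$, $\psi_3$ has type $(2,1)+(1,2)$ with
$\w\psi_3=0$, and $\psi_4=\w\theta$ for a 1--form $\theta$. The Nijenhuis
tensor is represented by
\begin{equation}\label{N}
N=\sum_k(de^k)^{2,0}\otimes(e^k)^{1,0}\ \in\ \Lambda^{2,0}\otimes\Lambda^{1,0},
\end{equation}
that is, $N(X,Y,Z)=-g([X,Y],Z)$. Let $\widehat N\in\Lambda^{3,0}$ be its image
under exterior multiplication. A unitary basis $\xi^1,\xi^2,\xi^3$ of
$\Lambda^{1,0}$, together with the basis $\xi^2\xi^3,\xi^3\xi^1,\xi^1\xi^2$ of
$\Lambda^{2,0}$, turns $N$ into a $3\times3$ matrix (compare \cite{B}). Then
$\widehat N=(\mathrm{tr}\,N)\,\xi^1\xi^2\xi^3$, and the totally skew tensors
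are the scalar matrices. The trace--free part $N_0$ satisfies
\begin{equation}\label{N0}
|N_0|^2=|N|^2-\tfrac13|\widehat N|^2.
\end{equation}

The next statement is standard \cite{GH,FFS}, and holds on any 6--dimensional
Lie group with a left--invariant almost Hermitian structure.

\nbf{Proposition 1} The components $W_1,W_2,W_3,W_4$ vanish if and only if
$\psi_1,N_0,\psi_3,\psi_4$, respectively, do.

\nit{Proof} The form $d\w$ is the cyclic sum of $\nabla\w$. Hence
$d\w(X,Y,Z)$ is three times the skew part of the first tensor in (\ref{two}),
and $d\w(\bar X,Y,Z)$ equals the second. This settles $W_1,W_3,W_4$. By
Koszul's formula,
\[(\nabla_X\w)(Y,Z)=2i\,g(\nabla_XY,Z)=2iN(Y,Z,X)-i\widehat N(X,Y,Z),\]
which is totally skew exactly when $N$ is.\qed

We let $J$ act on 1--forms by composition, so that
\begin{equation}\label{J}
J\xi=i(2\xi^{1,0}-\xi),\qquad e_k\ip\w=-Je^k.
\end{equation}
The structure equations of $M$ can be summarized as
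\begin{equation}\label{c}
\sum_kde^k\otimes e^k=d\gamma\otimes\bar\gamma+d\bar\gamma\otimes\gamma.
\end{equation}
The last formula below is a quantitative version of \cite[Lemma~4]{AGS2}.

\nbf{Lemma 2} On the Iwasawa manifold,
\[d\w=-2\,\mathrm{Re}\big((d\gamma)J\bar\gamma\big),\qquad
|\psi_1|^2=2|\widehat N|^2,\qquad|\psi_4|^2=|g(\w,d\gamma)|^2.\]

\nit{Proof} On invariant forms $d=\sum_k(de^k)(e_k\ip\,\cdot\,)$, because both
sides are antiderivations and they agree on 1--forms. Thus
$d\w=-\sum_k(de^k)Je^k$. By (\ref{c}), this is the first formula. It also
shows that $(d\w)^{3,0}=-i\widehat N$, which gives the second.

Now apply the same operator to $*\w=\frac12\w^2$. Since $e_k\ip de^k=0$ for
each $k$,
\[\w\,d\w=d(*\w)=\sum_ke_k\ip\big((de^k)(*\w)\big)
=\sum_kg(\w,de^k)\,e_k\ip\upsilon.\]
Hence $|\w\,d\w|^2=g(\w,de^5)^2+g(\w,de^6)^2=2|g(\w,d\gamma)|^2$. On the other
hand, (\ref{psi}) gives $\w\,d\w=\w^2\theta$, and
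$|\w^2\theta|^2=4|\theta|^2=2|\w\theta|^2=2|\psi_4|^2$.\qed

\subsection*{3.~The classes as zero sets on a triangle}

Write $\cZ_{ijk}$ for the set of $J\in\cZ$ at which only $W_i,W_j,W_k$ may be
non--zero, and define $\cZ_{ij}$ and $\cZ_i$ likewise.

\nbf{Theorem 1} (Abbena--Garbiero--Salamon) For the metric $g$ on the Iwasawa
manifold,
\[\begin{array}{ll}
\cZ_{234}=\cF_3,\qquad&\cZ_{134}=\{\w_0\}\cup\cE_{12},\\[4pt]
\cZ_{124}=\{\w_3\}\cup\cS,\qquad&\cZ_{123}=\cF_0\cup\cF_3.
\end{array}\]

Intersecting these four sets gives the smaller classes.

\nbf{Corollary 1} There are no K\"ahler structures in $\cZ$, and
\[\begin{array}{c}
\cZ_{23}=\cF_3,\qquad\cZ_{12}=\{\w_3\}\cup\cS,\qquad\cZ_2=\cZ_{24}=\cS,\\[4pt]
\cZ_3=\cZ_{13}=\cZ_{34}=\{\w_0\}\cup\cE_{12},\qquad
\cZ_1=\cZ_4=\cZ_{14}=\emptyset.
\end{array}\]

We prove the theorem together with the following sharper statement.

\nbf{Proposition 2} At every point of $\cZ$, in the notation (\ref{xyz}),
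\[\begin{array}{ll}
|\psi_1|^2=4z^2,\qquad&|N_0|^2=2xy+\frac43z^2,\\[4pt]
|\psi_3|^2=4(x-y)^2+8yz,\qquad&|\psi_4|^2=8xz.
\end{array}\]

By Proposition~1, the four classes in the theorem are the zero sets of these
four norms. We take them in turn, leaving $\psi_3$ until last.

\nbf{The class $\cZ_{234}$} Lemma~1(iii) gives
\[\begin{array}{l}
(\alpha\beta)^{2,0}\simeq\iota(v^{01}\wedge\iota v^{02})
=\bar u_0\,\iota v^{012},\\[4pt]
(\bar\alpha\bar\beta)^{2,0}\simeq\iota(v^{23}\wedge\iota v^{31})
=\bar u_3\,\iota v^{123}.
\end{array}\]
By (\ref{N}) and (\ref{c}), therefore,
\begin{equation}\label{Nu}
N\simeq\sqrt2\,\big(\bar u_0\,\iota v^{012}\otimes\iota v^{12}
+\bar u_3\,\iota v^{123}\otimes\iota v^{03}\big).
\end{equation}
Now $v^{012}\wedge\iota v^{12}=0$ and
$v^{123}\wedge\iota v^{03}=\bar u_3v^{0123}$, so Lemma~1(iii) shows that
$\widehat N\simeq\sqrt2\,\bar u_3^2\,\iota v^{0123}$. Thus
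$|\widehat N|^2=2z^2$, and $|\psi_1|^2=4z^2$ by Lemma~2. The zero set is the
face $\cF_3$.

\nbf{The class $\cZ_{134}$} The two terms of (\ref{Nu}) are orthogonal, since
$\iota v^{12}$ involves only $v^1,v^2$ and $\iota v^{03}$ only $v^0,v^3$.
Using Lemma~1(ii) and the identity $(y+z)(x+z)=xy+z$, we find
\[|N|^2=2x(x+y)y+2z(y+z)(x+z)=2(xy+z^2).\]
Then (\ref{N0}) gives $|N_0|^2=2xy+\frac43z^2$. This vanishes exactly when
$y=z=0$ or $x=z=0$, that is, on $\{\w_0\}\cup\cE_{12}$.

\nbf{The class $\cZ_{123}$} From (\ref{J}), the equation $g(\alpha,\beta)=0$,
and Lemma~1(i),
\[g(\w,\alpha\beta)=-g(J\alpha,\beta)=-2i\langle\alpha^{1,0},\bar\beta\rangle
=-2i\langle\iota v^{01},\iota v^{31}\rangle=-2i\,\bar u_0u_3.\]
Since $d\gamma=\sqrt2\,\alpha\beta$, Lemma~2 gives $|\psi_4|^2=8xz$. The zero
set is $\cF_0\cup\cF_3$.

\nbf{The class $\cZ_{124}$} By Lemma~1(i),
\[\bar\gamma^{1,0}=u\wedge(\bar u_1v^2-\bar u_2v^1)
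=y\bar\gamma+u_0(\bar u_1\beta-\bar u_2\alpha)
-u_3(\bar u_1\bar\alpha+\bar u_2\bar\beta).\]
Multiplication by $\alpha\beta$ kills the middle term, so (\ref{J}) and
Lemma~2 give
\[d\w=\sqrt2\,i\,\alpha\beta\,\big[(1-2y)\bar\gamma
+2u_3(\bar u_1\bar\alpha+\bar u_2\bar\beta)\big]+\hbox{conjugate}.\]
The six monomials that occur here are orthonormal, and $1-2y=x-y+z$. Hence
$|d\w|^2=4(x-y+z)^2+16yz$. As (\ref{psi}) is an orthogonal sum,
\[|\psi_3|^2=4(x-y+z)^2+16yz-4z^2-8xz=4(x-y)^2+8yz.\]
This vanishes exactly when $x=y=0$, which is the vertex $\w_3$, or when $x=y$
and $z=0$, which by (\ref{S}) is the sphere $\cS$.

\medbreak Theorem~1 and Proposition~2 are now both established.\qed

\nit{Remark} The coincidence $\cZ_{134}=\cZ_{34}$ has a reason that is
independent of the metric. On any 6--dimensional Lie algebra with
$\dim[\g,\g]\leqslant2$, an orthonormal basis can be chosen so that (\ref{N})
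has at most two terms. The matrix $N$ is then singular, and can be scalar only
if it is zero. So $W_2=0$ forces $J$ to be integrable. This applies to every
invariant metric on each of the three nilmanifolds examined in \cite{AGS2}.

\end{document}
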